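\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\e{\varepsilon}
\def\pf{\noindent{\bf Proof:\ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{Unconditional bases in matrix spaces with mixed $\ell_p$ and $\ell_q$ norms and in their complemented subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $0<p\ne q\le\infty$. We show that every normalized unconditional basis of $(\bigoplus\ell_p)_{\ell_q}$ is an $\ell_q$ sum of unconditional bases of $\ell_p$ and contains a copy of the whole natural basis. We classify, up to isomorphism, the complemented subspaces of this space which have an unconditional basis, and determine which of them have a greedy basis. We also show that $(\bigoplus\ell_p)_{\ell_2}$, $0<p<1$, has a unique unconditional basis up to permutation.
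\end{abstract}

\section{Introduction}

A basis $\{x_i\}$ of a Banach or quasi-Banach space is {\em greedy} if the sum of the $n$ largest terms in the expansion of a vector approximates it as well, up to a fixed constant, as any linear combination of $n$ basis vectors. Konyagin and Temlyakov \cite{kt} showed that this happens exactly when the basis is unconditional and {\em democratic}. The latter means that $\|\sum_{i\in A}x_i\|$ depends, up to a constant, only on $|A|$. (See \cite{aabw} for the quasi-Banach case.) To decide whether a space has a greedy basis one thus needs to understand its unconditional bases. We study them here for
\[
Z_{q,p}=\Big(\bigoplus_{n=1}^\infty\ell_p\Big)_{\ell_q},\qquad W_{q,p}=\Big(\bigoplus_{n=1}^\infty\ell_p^n\Big)_{\ell_q},\qquad 0<p\ne q\le\infty,
\]
and for all the other complemented subspaces of $Z_{q,p}$. Throughout, $\ell_\infty$ stands for $c_0$.

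For $p,q\ge1$, Dilworth, Freeman, Odell and Schlumprecht \cite{dfos} proved that $W_{q,p}$ has a greedy basis if and only if $1<q<\infty$. Schechtman \cite{sc2} proved, in the same range, that each normalized unconditional basis of $Z_{q,p}$ has one subsequence equivalent to the unit vector basis of $\ell_p$ and one equivalent to that of $\ell_q$, so that it is not greedy. Non locally convex versions of this last conclusion are obtained in \cite{aabw} by means of envelopes. Our first result replaces the two subsequences by a decomposition of the entire basis.

\begin{thm}\label{thm:basis}
Let $0<p\ne q\le\infty$ and let $\{x_i\}$ be a normalized unconditional basis of $Z_{q,p}$. There is a partition $\{A_n\}_{n=1}^\infty$ of $\N$ such that each $[x_i]_{i\in A_n}$ is isomorphic to $\ell_p$ and, for all scalars,
\begin{equation}\label{eq:split}
\Big\|\sum_ia_ix_i\Big\|\approx\Big(\sum_n\Big\|\sum_{i\in A_n}a_ix_i\Big\|^q\Big)^{1/q}.
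\end{equation}
Moreover, a subsequence of $\{x_i\}$, suitably enumerated, is equivalent to the natural basis of $Z_{q,p}$.
\end{thm}

The isomorphisms with $\ell_p$ are not claimed to be uniform in $n$. The main result of the paper is the following classification.

\begin{thm}\label{thm:main}
Let $0<p\ne q\le\infty$. An infinite dimensional complemented subspace of $Z_{q,p}$ with an unconditional basis is isomorphic to one of
\[
\ell_p,\quad \ell_q,\quad \ell_p\oplus\ell_q,\quad W_{q,p},\quad \ell_p\oplus W_{q,p},\quad Z_{q,p},\quad W_{q,2},\quad \ell_p\oplus W_{q,2}.
\]
If $1<q<\infty$ the last two spaces can be omitted.
\end{thm}

The first six spaces always occur, and so do the last two when $1<p<\infty$.

\begin{co}\label{co:greedy}
Let $0<p\ne q\le\infty$. An infinite dimensional complemented subspace of $Z_{q,p}$ has a greedy basis if and only if either it is isomorphic to $\ell_p$ or $\ell_q$, or $1\le p\le\infty$, $1<q<\infty$ and it is isomorphic to $W_{q,p}$.
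\end{co}

In particular the theorem of \cite{dfos} stops at $p=1$: the space $W_{q,p}$, $0<p<1<q<\infty$, has no greedy basis. This space is isomorphic to a Besov space on $[0,1]$, and it does have an almost greedy basis (see \cite{abbw} for both facts). In this range we can list all the unconditional bases.

\begin{thm}\label{thm:unique}
Let $0<p<1<q<\infty$. Up to permutation and equivalence, the normalized unconditional bases of $Z_{q,p}$ (resp.\ $W_{q,p}$) are exactly the direct sums of its natural basis and a normalized unconditional basis of $\ell_q$. In particular, $Z_{2,p}$ and $W_{2,p}$ have a unique unconditional basis up to permutation.
\end{thm}

By contrast, $Z_{2,1}$ does not have a unique unconditional basis \cite{bclt}.

For $p=2$, $1<q<\infty$, Theorem \ref{thm:main} is due to Schechtman \cite{sc1}, and Odell \cite{od} showed that there the unconditional basis need not be assumed. We have not been able to remove this assumption for general $p$. For $q\in(0,1]\cup\{\infty\}$ and $p\in(0,1]\cup\{2,\infty\}$, Theorems \ref{thm:basis} and \ref{thm:main} follow from the uniqueness theorems of \cite{bclt,klw} and their successors (see \cite{aa} and the references there). The model for Theorem \ref{thm:basis} is the splitting of unconditional bases of $\ell_p\oplus\ell_q$ in \cite{ew}.

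As in \cite{sc2}, we work in a space of arrays with mixed $q$, $p$ and $2$ norms. Cutting each $x_i$ down to a set which carries a fixed part of $x_i^*(x_i)$ is a technique from \cite{bclt,klw}, and the blocking in Section 3 follows Johnson and Zippin \cite{jz}. The new point is in Section 4. We encode the basis by probability measures and show that complementation forces a certain combination of conditional probabilities to concentrate. This leads either to complemented copies of $\ell_p^n$, through a random partition reminiscent of Wyner's wire-tap codes, or to a change of density in each column, in the spirit of Maurey and Rosenthal, which replaces $p$ by $2$.

\section{Preliminaries}

Scalars are real, $p\ne q$, and infinite exponents are interpreted in the usual way. Elements of $Z_{q,p}$ are matrices $z(k,j)$, where $k$ is the row and $j$ the column, with
\[
\|z\|_{q,p}=\Big(\sum_j\Big(\sum_k|z(k,j)|^p\Big)^{q/p}\Big)^{1/q}.
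\]
$Q_N$ is the projection onto the first $N$ columns. $Z_{q,p,2}$ is the completion of the finitely supported arrays $z(i,k,j)$ under $\|z\|=\|(\sum_i|z(i,\cdot,\cdot)|^2)^{1/2}\|_{q,p}$.

We use Pe{\l}czy\'nski's decomposition method \cite{pe}: two spaces which embed complementably in each other are isomorphic if one of them is isomorphic to its own infinite $\ell_r$ sum. It applies to $\ell_r$ and $Z_{q,p}$. It also shows that $W_{q,p}$ is isomorphic to its $\ell_q$ sum, and so it applies to $W_{q,p}$ as well. For $1<q<\infty$, both $W_{q,2}$ and the infinite dimensional complemented subspaces of $\ell_q$ are isomorphic to $\ell_q$ \cite{pe}.

Fix a complemented subspace $X$ of $Z_{q,p}$ with a normalized unconditional basis $\{x_i\}_{i=1}^\infty$, and a projection $P=\sum x_i^*\otimes x_i$ onto $X$. We identify $X$ with the lattice of coefficient sequences, under the equivalent quasi-norm $\|a\|_X=\sup_{|\theta_i|\le1}\|\sum\theta_ia_ix_i\|$.

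\begin{lm}\label{lm:krivine}
There is a $K_0$ such that for all finite families $w_s\in X$, $z_s\in Z_{q,p}$,
\begin{align*}
\|(\textstyle\sum|w_s|^2)^{1/2}\|_{q,p}&\le K_0\|(\textstyle\sum|w_s|^2)^{1/2}\|_X,\\
\|(\textstyle\sum|Pz_s|^2)^{1/2}\|_X&\le K_0\|(\textstyle\sum|z_s|^2)^{1/2}\|_{q,p}.
\end{align*}
Each square function is formed in the lattice whose norm is taken.
\end{lm}

This is Krivine's theorem \cite[Theorem 1.f.14]{lt} in the form given by Kalton: such an inequality holds for every bounded operator from a quasi-Banach lattice into an L-convex one \cite[Theorem 3.3]{ka}. The lattice $Z_{q,p}$ is $\min\{p,q,1\}$-convex, hence L-convex, and so is every lattice isomorphic to one of its subspaces \cite[Theorem 4.2]{ka}.

For a probability measure $\mu$ on triples $(i,k,j)$ we write $\mu(j)$, $\mu(k|j)$, etc., for its marginal and conditional probabilities, and put
\[
z_\mu(i,k,j)=\mu(j)^{1/q}\,\mu(k|j)^{1/p}\,\mu(i|k,j)^{1/2}.
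\]
Here and below $0^0=0$, and such expressions are zero off the support of the measure. If $\mu$ is finitely supported then $\|z_\mu\|=1$. Let $\gamma=1/q+1/p+1/2$.

\begin{lm}\label{lm:markov}
If $\|z\|\le1$ and $M\ge1$ then $\mu(|z|>M^\gamma z_\mu)\le3/M$.
\end{lm}

\pf Let $z_{kj}=\|z(\cdot,k,j)\|_2$ and $z_j=\|(z_{kj})_k\|_p$. By Markov's inequality each of the events
\[
z_j>(M\mu(j))^{1/q},\qquad z_{kj}>(M\mu(k|j))^{1/p}z_j,\qquad |z|>(M\mu(i|k,j))^{1/2}z_{kj}
\]
has probability at most $1/M$. \endpf

Given finitely supported probability measures $m_i$ on pairs $(k,j)$, we denote integration with respect to $m_i$ by $\E_i$ and put
\begin{gather*}
y_i(k,j)=m_i(j)^{1/q}m_i(k|j)^{1/p},\\
(Ua)(i,k,j)=a_iy_i(k,j),\qquad (Vz)_i=\E_i\big(z(i,\cdot,\cdot)/y_i\big).
\end{gather*}
Thus $VU$ is the identity. For a set $J$ of columns or rows, $m_i(J)$ has the obvious meaning. For a set $G$ of triples, $m_i(G)$ is the measure of its $i$-th section.

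\begin{lm}\label{lm:model}
The $m_i$ can be chosen so that, for some $K<\infty$,

(i) $U:X\to Z_{q,p,2}$ and $V:Z_{q,p,2}\to X$ have norm at most $K$;

(ii) $\sum_im_i(k,j)\le K$ for all $k,j$;

(iii) if $q<1$, each $m_i$ lives on a single column.
\end{lm}

\pf Let $x_i^*(k,j)$ be the value of $x_i^*$ at the $(k,j)$ matrix unit. Apply Lemma \ref{lm:krivine} to $w_i=a_ix_i$ and to $z_i=|z(i,\cdot,\cdot)|\,{\rm sign}\,x_i^*$, and keep only the $i$-th coefficient of $Pz_i$. This gives
\begin{equation}\label{eq:sq}
\|\{a_ix_i(k,j)\}\|\le K_0\|a\|_X,\qquad
\Big\|\Big\{\sum_{k,j}|x_i^*(k,j)z(i,k,j)|\Big\}_i\Big\|_X\le K_0\|z\|.
\end{equation}
Let $\nu_i$ be the probability measure proportional to $|x_i^*(k,j)x_i(k,j)|$. The normalizing sum lies between $1$ and $\sup_i\|x_i^*\|<\infty$. Put $f_i=\nu_i(j)^{1/q}\nu_i(k|j)^{1/p}$. Lemma \ref{lm:markov}, with $i$ fixed, gives $\nu_i(|x_i|>M^\gamma f_i)\le3/M$. Also
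\[
\int f_i/|x_i|\,d\nu_i\le\sum|x_i^*|f_i\le\|x_i^*\|.
\]
So there is a finite set $H_i$, with $\nu_i(H_i)\ge3/4$, on which $f_i\approx|x_i|$ uniformly in $i$. Remove from $H_i$ the columns with $\nu_i(H_i|j)<1/2$. What remains has measure at least $1/4$, and we let $m_i$ be $\nu_i$ conditioned on it.

On the support of $m_i$ we have $m_i(j)\approx\nu_i(j)$ and $m_i(k|j)\approx\nu_i(k|j)$. Hence $y_i\approx|x_i|$ and $m_i/y_i\approx|x_i^*|$ there, and (i) follows from (\ref{eq:sq}). Unconditionality of the expansion of $P$ applied to a matrix unit bounds $\sum_i|x_i^*(k,j)x_i(k,j)|$ uniformly. This gives (ii).

Note that conditioning each $m_i$ on a set of columns of measure at least $\delta>0$ preserves (i) and (ii), with a larger $K$. Suppose $q<1$ and $m_i(j)>0$. Apply $V$ to the norm one array which equals $m_i(k|j)^{1/p}$ at the places $(i,k,j)$, $k\in\N$, and is zero elsewhere. We get $m_i(j)^{1-1/q}\le K$. So we may condition $m_i$ on the column $j$. \endpf

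If $m_i(G)\ge\delta$ for all $i$ in the support of $a$ then, since $V(1_GUa)=\{m_i(G)a_i\}$,
\begin{equation}\label{eq:cut}
\delta K^{-1}\|a\|_X\le\|1_GUa\|\le K\|a\|_X.
\end{equation}

\section{Proof of the main result, splitting the basis}

\begin{lm}\label{lm:sub}
Let $A\subset\N$ be infinite and $\delta>0$.

(a) If $m_i(J)\ge\delta$ for all $i\in A$ and one finite set $J$ of columns, then a subsequence of $\{x_i\}_{i\in A}$ is equivalent to the unit vector basis of $\ell_p$, with a constant independent of $A$ and $J$.

(b) If $m_i(J_i)\ge\delta$, $i\in A$, for disjoint sets $J_i$ of columns, then $\{x_i\}_{i\in A}$ is equivalent to the unit vector basis of $\ell_q$.
\end{lm}

\pf Part (b) is immediate from (\ref{eq:cut}). For (a), pass to a subsequence along which $m_i(j)\to w_j$ for $j\in J$, and discard the $j$ with $w_j=0$. Then $\delta\le\sum w_j\le1$. By Lemma \ref{lm:model}(ii), $m_i(F)\to0$ for every finite set $F$ of pairs. So, for a further subsequence, there are disjoint finite sets $G_i\subset\N\times J$ with $m_i(G_i|j)\ge1/2$ and $w_j/2\le m_i(j)\le2w_j$ for all $j\in J$. Let $G$ have sections $G_i$. The $j$-th column of $1_GUa$ has norm equivalent to $w_j^{1/q}\|a\|_p$, and (\ref{eq:cut}) applies. \endpf

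\begin{pr}\label{pr:split}
There is a partition of $\N$ into (possibly empty) sets $A_n$, and there are disjoint finite sets of columns $J_n$, such that $m_i(J_n)\ge1/4$ for $i\in A_n$. The estimate (\ref{eq:split}) holds, and $[x_i]_{i\in A_n}$ is isomorphic to $\ell_p$ whenever $A_n$ is infinite.
\end{pr}

\pf For each $N$ there is an $N'>N$ such that no $i$ satisfies both $m_i(j\le N)\ge1/4$ and $m_i(j>N')\ge1/4$. Otherwise, as the $m_i$ are finitely supported, both parts of Lemma \ref{lm:sub} would apply to one infinite set, contradicting $p\ne q$. Put $N_0=0$, $N_{n+1}=N_n'$ and $J_n=(N_{n-1},N_n]$. If $n$ is the first integer with $m_i(j\le N_n)\ge1/4$, then $m_i(J_n\cup J_{n+1})\ge1/2$. This gives the partition. {\em From now on we replace $m_i$, $i\in A_n$, by its conditioning on $J_n$.} Then (\ref{eq:split}) follows from Lemma \ref{lm:model}(i).

Suppose $A_n$ is infinite. By Lemma \ref{lm:model}(ii), a finite set of rows has $m_i$-measure at least $1/4$ for only finitely many $i\in A_n$. So the same blocking can be done with rows. It partitions $A_n$ into finite sets $B_r$ such that, for $i\in B_r$, $m_i$ gives measure at least $1/4$ to the $r$-th member of a sequence of disjoint sets of rows. On the finitely many columns $J_n$ the norm of $Z_{q,p}$ is equivalent to the $\ell_p$ norm. Hence, by (\ref{eq:cut}), $E=[x_i]_{i\in A_n}$ is the $\ell_p$ sum of the spaces $[x_i]_{i\in B_r}$.

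Let $E_r$ be the span of the blocks $B_s$, $s\ge r$, and let $R_r:Z_{q,p}\to E_r$ be $P$ followed by the basis projection. We claim that
\[
\inf_{r,N}\|R_r(I-Q_N)|_{E_r}\|=0.
\]
If not, truncation and induction give $r_1<r_2<\cdots$, $M_1<M_2<\cdots$ and unit vectors $w_s$ in the range of $R_{r_s}-R_{r_{s+1}}$ such that
\[
z_s=(Q_{M_{s+1}}-Q_{M_s})w_s\qquad\hbox{and}\qquad w_s'=(R_{r_s}-R_{r_{s+1}})z_s
\]
are semi-normalized. Summing over $s\le l$ and using Lemma \ref{lm:krivine},
\begin{align*}
l^{1/p}&\lesssim\|\textstyle\sum w_s'\|_X\le\|(\sum|Pz_s|^2)^{1/2}\|_X\lesssim\|(\sum|z_s|^2)^{1/2}\|_{q,p}\\
&\le\|(\textstyle\sum|w_s|^2)^{1/2}\|_{q,p}\lesssim\|\sum w_s\|_X\lesssim l^{1/p}.
\end{align*}
The last term of the first line is equivalent to $l^{1/q}$, a contradiction.

Thus $R_rQ_N$ is invertible on $E_r$ for some $r,N$. Since $Q_NZ_{q,p}$ is isomorphic to $\ell_p$, the space $E_r$, and with it $E$, embeds complementably in $\ell_p$. By Lemma \ref{lm:sub}(a) and the decomposition method, $E$ is isomorphic to $\ell_p$. \endpf

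\begin{lm}\label{lm:noembed}
If $Y$ is an $\ell_q$ sum of finite dimensional spaces with uniformly bounded quasi-norm constants, then $\ell_p$ does not embed in $Y$ and $Z_{q,p}$ does not embed in $\ell_p\oplus Y$.
\end{lm}

\pf The first assertion is the usual gliding hump argument. Suppose $(S_1,S_2)$ embeds $Z_{q,p}$ in $\ell_p\oplus Y$. Then $S_2$ is not bounded below on any finite codimensional subspace of a column. So we can successively choose a unit vector $v_j$ in the $j$-th column, with $\|S_2v_j\|$ as small as we wish and with $S_1v_j$ vanishing on as many initial coordinates as we wish. The image of $\{v_j\}$ is then a small perturbation of a block basis of $\ell_p$. But $\{v_j\}$ is equivalent to the unit vector basis of $\ell_q$. \endpf

\noindent{\bf Proof of Theorem \ref{thm:basis}:} By Proposition \ref{pr:split} and Lemma \ref{lm:noembed}, infinitely many $A_n$ are infinite. Lemma \ref{lm:sub}(a) gives in each of them a subsequence equivalent, uniformly in $n$, to the unit vector basis of $\ell_p$. By (\ref{eq:split}) these together are equivalent to the natural basis of $Z_{q,p}$. Finally, merge each finite $A_n$ with the next infinite one. \endpf

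\section{Proof of the main result, the finite blocks}

A {\em distribution on $A\subset\N$} will mean a finitely supported probability measure $\lambda$ on $A$. With it we associate the measure $\mu(i,k,j)=\lambda_im_i(k,j)$ and, on the support of $\mu$, the functions
\[
\xi=-\log\mu(i|j)\ge0,\qquad \eta=-\log\mu(i|k,j)\ge0,\qquad \phi=z_\mu/y_i.
\]
Since $\mu(j)=\lambda_im_i(j)e^{\xi}$ and $\mu(k|j)=m_i(k|j)e^{\eta-\xi}$,
\begin{equation}\label{eq:phi}
\log\phi=\frac1q\log\lambda_i+\alpha\xi+\beta\eta,\qquad\hbox{where }\ \alpha=\frac1q-\frac1p\ne0,\quad \beta=\frac1p-\frac12.
\end{equation}

\begin{lm}\label{lm:conc}
For each $\e>0$ there is an $L$ such that, for every distribution, the numbers $a_i=\E_i\phi$ satisfy $\mu(|\log\phi-\log a_i|>L)\le\e$.
\end{lm}

\pf Markov's inequality gives $\mu(\phi>Ma_i)\le1/M$. On the other hand $a=Vz_\mu$, so $\|Ua\|\le K^2$, and $Ua=(a_i/\phi)z_\mu$ on the support of $\mu$. Lemma \ref{lm:markov} gives $\mu(a_i>K^2M^\gamma\phi)\le3/M$. \endpf

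Put $c=1/1600$. Call $A\subset\N$ {\em tame} if there is a $T\ge0$ such that
\begin{equation}\label{eq:tame}
\mu(\eta\le\log8,\ \xi\ge T)<c\qquad\hbox{for every distribution on }A.
\end{equation}
This only restricts $\xi-\eta$ where $\eta$ is small. The key step is to show that it controls $\xi-\eta$ at all scales.

\begin{pr}\label{pr:key}
If $A$ is tame, there is a $T_0\ge0$ such that $\mu(\xi-\eta\le T_0)\ge1/8$ for every distribution on $A$.
\end{pr}

\pf We first perturb the distribution at random so as to shift $\xi$ and $\eta$. Fix $\lambda$ and numbers $t_i\ge0$. Let $\theta_i$ be independent $\{0,1\}$ valued variables with means $e^{-t_i}$, and put
\[
\lambda_i'=\lambda_i(1+e^{t_i}\theta_i),\qquad s=\sum\lambda_i'.
\]
Then $s$ has mean $2$. Let $\xi',\eta'$ be the functions associated with the distribution $\lambda'/s$. Write $\omega=(k,j)$, let $\tilde\omega$ be a second such pair, and denote evaluation at $(i,\tilde\omega)$ by a tilde. Consider the probability measure
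\[
\Q(\theta,i,\omega,\tilde\omega)=\mathbb{P}(\theta)\,\lambda_ie^{t_i}\theta_i\,m_i(\omega)m_i(\tilde\omega).
\]
Under $\Q$ the triple $(i,\omega,\tilde\omega)$ has law $\lambda_i\,m_i\otimes m_i$. Given this triple, $\theta_i=1$ and the other $\theta_l$ have their original law. As $\lambda_ie^{t_i}\theta_i\le\lambda_i'$, every event $H$ satisfies
\begin{equation}\label{eq:Q}
\Q(H)\le2\max_\theta\sum_i\frac{\lambda_i'}{s}\,(m_i\otimes m_i)(H_{\theta,i}),
\end{equation}
where $H_{\theta,i}$ is the section of $H$. When $\theta_i=1$,
\[
e^{\xi'}=1+\rho\,\frac{e^\xi-1}{1+e^{t_i}},\qquad\hbox{where}\quad \rho=\frac{\sum_{l\ne i}\lambda_l'm_l(j)}{\sum_{l\ne i}\lambda_lm_l(j)}
\]
(with $0/0=1$). The same formula holds for $\eta'$, with a ratio $\sigma$ formed from $m_l(k,j)$. Both ratios are at least $1$ and have conditional mean at most $2$ given $(i,\omega,\tilde\omega)$. Since $(e^t+e^\xi)/(1+e^t)$ is within a factor $2$ of $e^{(\xi-t)_+}$,
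\begin{equation}\label{eq:shift}
-\log2\le\xi'-(\xi-t_i)_+\le\log2\rho,\qquad -\log2\le\eta'-(\eta-t_i)_+\le\log2\sigma.
\end{equation}

We draw two conclusions. First, if $\eta\le t_i$, $\xi\ge t_i+T+1$ and $\sigma\le4$, then $\eta'\le\log8$ and $\xi'\ge T$. The event $\sigma\le4$ has conditional probability at least $1/2$. So (\ref{eq:tame}) and (\ref{eq:Q}) give, for any $L\ge T+1$,
\begin{equation}\label{eq:first}
\sum_i\lambda_i\,m_i(\eta\le t_i,\ \xi\ge t_i+L)\le4c=1/400.
\end{equation}
Second, put $F'=\alpha\xi'+\beta\eta'$ and $F_t=\alpha(\xi-t)_++\beta(\eta-t)_+$. Lemma \ref{lm:conc} for $\lambda'/s$, together with (\ref{eq:phi}) and (\ref{eq:Q}), gives $\Q(|F'-\tilde F'|>2L(\e))\le4\e$. Outside a set of $\Q$-measure $8/M$, the ratios $\rho,\sigma,\tilde\rho,\tilde\sigma$ are all at most $M$. There, by (\ref{eq:shift}), $|F'-F_{t_i}|$ and $|\tilde F'-\tilde F_{t_i}|$ are at most $(|\alpha|+|\beta|)\log2M$. Hence, for some $L\ge T+1$ independent of $\lambda$ and $\{t_i\}$,
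\begin{equation}\label{eq:second}
\sum_i\lambda_i\,(m_i\otimes m_i)(|F_{t_i}-\tilde F_{t_i}|>L)\le1/400.
\end{equation}

The $t_i$ were arbitrary, so we may choose a worst one for each $i$, separately in (\ref{eq:first}) and in (\ref{eq:second}). It follows that, on a set of $\lambda$-measure at least $1/2$, the index $i$ satisfies for {\em all} $t\ge0$
\begin{equation}\label{eq:regular}
m_i(\eta\le t,\ \xi\ge t+L)\le\frac1{100},\qquad (m_i\otimes m_i)(|F_t-\tilde F_t|>L)\le\frac1{100}.
\end{equation}
It is enough to show that $m_i(\xi-\eta\le T_0)\ge1/4$ for each such $i$, with $T_0$ depending only on $L,p,q$.

Let $u$ and $v$ be the least numbers with $m_i(\eta\le u)\ge1/3$ and $m_i(\eta\le v)\ge2/3$. Then $\{\eta\ge v\}$ and $\{u\le\eta\le v\}$ have measure at least $1/3$. Let $t\in\{u,v\}$. The set $\{\eta\le t,\ \xi<t+L\}$ has measure at least $1/4$, and $|F_t|\le|\alpha|L$ on it. With $L'=(1+|\alpha|)L$, the second inequality of (\ref{eq:regular}) therefore gives $m_i(|F_t|>L')\le4/100$. Consequently
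\[
H=\{\eta\ge v,\ |F_u|\le L',\ |F_v|\le L'\}
\]
has measure at least $1/4$. If $\xi\le\eta$ throughout $H$ we are done. At a point of $H$ where $\xi>\eta$,
\[
F_t=\alpha(\xi-\eta)+(\alpha+\beta)(\eta-t),\qquad t=u,v.
\]
If $\alpha+\beta=0$, this shows that $\xi-\eta\le L'/|\alpha|$ on $H$. Otherwise the existence of one such point gives $v-u\le2L'/|\alpha+\beta|$. Then $\xi-\eta\le L+2L'/|\alpha+\beta|$ on the set $\{u\le\eta\le v,\ \xi<v+L\}$, whose measure is at least $1/4$. \endpf

\begin{pr}\label{pr:tame}
If $A$ is tame then $[x_i]_{i\in A}$ embeds complementably in $(\bigoplus_j\ell_2^{n_j})_{\ell_q}$, where $n_j\le|\{i\in A:m_i(j)>0\}|$. If, in addition, the $m_i$ live on different rows, the $n_j$ can be taken bounded.
\end{pr}

\pf Consider the set of matrices $h\ge0$ with $\sum_kh(k,j)\le1$ for all $j$. It is convex and compact in the product topology, and the functions
\[
f_i(h)=\sum_{k,j}m_i(j)\min\{m_i(k|j),h(k,j)\}
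\]
are concave and continuous on it. Given a distribution on $A$, take $h(k,j)=\mu(k|j)=m_i(k|j)e^{\eta-\xi}$. Proposition \ref{pr:key} gives $\sum\lambda_if_i(h)\ge\delta:=e^{-T_0}/8$. By the minimax theorem for finite subsets of $A$, and compactness, a single $h$ satisfies $f_i(h)\ge\delta$ for all $i\in A$. Put
\[
g_i(k,j)=\min\{m_i(k|j),h(k,j)\},\quad r_i(j)=\sum_kg_i(k,j),\quad C_i=\{j:r_i(j)\ge\delta/2\}.
\]
Then $r_i\le1$ and $\sum_{j\in C_i}m_i(j)r_i(j)\ge\delta/2$.

Let $H$ be the subspace of $Z_{q,2}$ of matrices $w(i,j)$ supported on $\{i\in A,\ j\in C_i\}$. It is $(\bigoplus\ell_2^{n_j})_{\ell_q}$ with $n_j=|\{i\in A:j\in C_i\}|$. If the $m_i$ live on different rows, then $\sum_ir_i(j)\le1$ and so $n_j\le2/\delta$. Define $S:[x_i]_{i\in A}\to H$ and $S':H\to Z_{q,p,2}$ by
\[
(Sa)(i,j)=a_im_i(j)^{1/q}1_{C_i}(j),\qquad (S'w)(i,k,j)=w(i,j)g_i(k,j)^{1/p}.
\]
Since $g_i\le h$, we have $\|S'\|\le1$. For each $j$,
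\[
\sum_ia_i^2m_i(j)^{2/q}r_i(j)\le\Big\|\Big(\sum_ia_i^2y_i(\cdot,j)^2\Big)^{1/2}\Big\|_p^2.
\]
For $p\le2$ this is Minkowski's inequality. For $p>2$ it follows from $g_i\le m_i(k|j)^{2/p}h^{1-2/p}$ and H\"older's inequality. So $\|S\|\le(2/\delta)^{1/2}K$.

Finally, $VS'S$ is diagonal, with entries $\E_i(\psi_i^{1/p})$, where $\psi_i=1_{C_i}(j)g_i(k,j)/m_i(k|j)$. As $0\le\psi_i\le1$ and $\E_i\psi_i\ge\delta/2$, these entries are at least $(\delta/2)^{\max\{1,1/p\}}$. Hence $VS'S$ is invertible on $[x_i]_{i\in A}$. \endpf

We turn to sets which are not tame. Suppose $G_1,\dots,G_N$ are disjoint subsets of $\{\eta\le\log8\}$ with $\mu(G_l|j)\le2/N$ for all $l,j$. Then
\begin{equation}\label{eq:upper}
\Big\|N^{1/p}\sum_lb_l1_{G_l}z_\mu\Big\|\le16^{1/p}\|b\|_p.
\end{equation}
Indeed, each nonzero $\mu(G_l|k,j)$ is at least $1/8$, so
\[
\Big(\sum_lb_l^2\mu(G_l|k,j)\Big)^{1/2}\le\max\{|b_l|:\mu(G_l|k,j)>0\}\le\Big(8\sum_l|b_l|^p\mu(G_l|k,j)\Big)^{1/p}.
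\]
Summing over $k$ bounds the norm of the $j$-th column by $16^{1/p}\mu(j)^{1/q}\|b\|_p$. This argument is valid for any pair of exponents.

Call $A$ {\em large} if there is a $C$ with the following property. For every $n$ and every finite set $F$ there is a finite $D\subset A\setminus F$ such that the identity of $\ell_p^n$ factors through $[x_i]_{i\in D}$, with the product of the two norms at most $C$.

\begin{pr}\label{pr:large}
If $1\le p\le\infty$ and $A$ is not tame, then $A$ is large.
\end{pr}

\pf Fix $N$, and take $T$ with $N^2e^{-T}\le c/2$. Choose a distribution on $A$ for which $G=\{\eta\le\log8,\ \xi\ge T\}$ has measure at least $c$. If $q<1$, pick a column $j$ with $\mu(G|j)\ge c$ and condition $\lambda$ on the indices living there. By Lemma \ref{lm:model}(iii) this does not change $\xi$ and $\eta$. All the arrays below then lie in one column, where $q$ plays no role. So in estimating them we may assume $q\ge1$.

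Assign the indices in the support of $\lambda$, independently and uniformly, to sets $D_1,\dots,D_N$. Let $G_l$ be the part of $G$ with $i\in D_l$. Each index contributes at most $e^{-T}$ to $\mu(G|j)$. So $\mu(G_l|j)$ has mean at most $1/N$ and variance at most $e^{-T}/N$. By Chebyshev's inequality, $\max_l\mu(G_l|j)>2/N$ with probability at most $N^2e^{-T}$. Thus, for some assignment, deleting these columns from $G$ leaves $\mu(G)\ge c/2$ and $\mu(G_l|j)\le2/N$ for all $l,j$.

Define $\Phi:\ell_p^N\to Z_{q,p,2}$ and $\Psi:Z_{q,p,2}\to\ell_p^N$ by
\[
\Phi b=N^{1/p}\sum_lb_l1_{G_l}z_\mu,\qquad (\Psi z)_l=N^{1-1/p}\sum_{(i,k,j)\in G_l}\frac{\mu(i,k,j)}{z_\mu(i,k,j)}\,z(i,k,j).
\]
The array $\mu/z_\mu$ is the array $z_\mu$ for the conjugate exponents $q',p'$. So (\ref{eq:upper}) and H\"older's inequality give $\|\Phi\|\|\Psi\|\le16$. The vector $V\Phi e_l$ is supported on $D_l$. The operator $\Psi UV\Phi$ is diagonal, and by the Cauchy--Schwarz inequality its entries satisfy
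\[
d_l=N\sum_{i\in D_l}\lambda_i\,\E_i(1_G\phi)\,\E_i(1_G/\phi)\ge N\sum_{i\in D_l}\lambda_i\,m_i(G)^2.
\]
Hence $\sum d_l\ge N\mu(G)^2\ge Nc^2/4$, while $d_l\le16K^2$. So $d_l\ge c^2/8$ for at least $Nc^2/(128K^2)$ values of $l$. At most $|F|$ of the $D_l$ meet a given finite set $F$, and $N$ is arbitrary. This proves that $A$ is large. \endpf

\begin{pr}\label{pr:atomic}
If $p<1$ then $\N$ is the disjoint union of a tame set $A'$ and a set $A''$ such that $\{x_i\}_{i\in A''}$, suitably enumerated, is equivalent to the natural basis of $(\bigoplus_j\ell_p^{d_j})_{\ell_q}$ for some $0\le d_j\le\infty$.
\end{pr}

\pf Let $A'$ be the set of $i$ with $\max m_i(k,j)\le\tau$, where $\tau>0$ will be chosen below. For $i\in A''=\N\setminus A'$ pick a point with $m_i(k_i,j_i)>\tau$. Then $\tau^{1/p+1/q}\le y_i(k_i,j_i)\le1$, and by Lemma \ref{lm:model}(ii) at most $K/\tau$ indices share a point. So (\ref{eq:cut}) gives the assertion about $A''$, with $d_j=|\{i\in A'':j_i=j\}|$.

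Let $L$ correspond to $\e=c/2$ in Lemma \ref{lm:conc}. Given $N$, choose $\tau$ and $T$ with $(N\tau)^{1/2}+N^2e^{-T}\le c/8$. We show that (\ref{eq:tame}) holds for $A'$ if $N$ is large enough. Suppose it fails. Then for some distribution on $A'$, with $a_i=\E_i\phi$, the set
\[
G=\{\eta\le\log8,\ \xi\ge T,\ |\log\phi-\log a_i|\le L\}
\]
has measure at least $c/2$. Form $G'$ by keeping each point of $G$ independently with probability $1/N$. The mean of $|Nm_i(G')-m_i(G)|$ is at most $(N\tau)^{1/2}$. As in the previous proof, $\mu(G'|j)>2/N$ with probability at most $Ne^{-T}$. Delete these columns from $G'$. For some outcome we get
\[
\mu(G'|j)\le2/N\ \hbox{ for all }j,\qquad \sum_i\lambda_i|Nm_i(G')-m_i(G)|\le c/8.
\]
Therefore the part of $G$ where $Nm_i(G')\ge c/8$ has measure at least $c/4$.

Put $b=V(N^{1/p}1_{G'}z_\mu)$. By (\ref{eq:upper}), $\|Ub\|\le16^{1/p}K^2$. By Lemma \ref{lm:markov}, that part of $G$ contains a point where $b_i\le C\phi$, with $C$ depending only on $p,q,K$. At this point
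\[
Ce^La_i\ge b_i=N^{1/p}\E_i(1_{G'}\phi)\ge N^{1/p-1}e^{-L}a_i\,c/8.
\]
Since $p<1$, this is impossible for large $N$. \endpf

\noindent{\bf Proof of Theorem \ref{thm:main}:} Let $A_n$ be as in Proposition \ref{pr:split}. If infinitely many of them are infinite then, as in the proof of Theorem \ref{thm:basis}, $Z_{q,p}$ embeds complementably in $X$. So $X$ is isomorphic to $Z_{q,p}$. Otherwise let $A$ be the union of the finite $A_n$, and put $Y=[x_i]_{i\in A}$. If $A$ is finite, $X$ is isomorphic to $\ell_p$. If not, $X$ is isomorphic to $Y$ or to $\ell_p\oplus Y$, and we must show that $Y$ is isomorphic to $\ell_q$, $W_{q,p}$ or $W_{q,2}$.

By (\ref{eq:split}), $Y$ contains a complemented copy of $\ell_q$. Also, $Y$ is the $\ell_q$ sum of finite dimensional, uniformly complemented subspaces of $Z_{q,p}$. By truncation each of these embeds, uniformly complementably, in some $\ell_q^N(\ell_p^N)$, and so in $W_{q,p}$. Hence $Y$ embeds complementably in $W_{q,p}$.

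Suppose $A$ is large. We can choose the sets $D$ for $n=1,2,\dots$ so that no $A_m$ meets two of them. Then (\ref{eq:split}) shows that $W_{q,p}$ embeds complementably in $Y$. So $Y$ is isomorphic to $W_{q,p}$.

Suppose $A$ is not large. Each column is charged by only finitely many $m_i$, $i\in A$. If $p\ge1$, Propositions \ref{pr:large} and \ref{pr:tame} embed $Y$ complementably in $W_{q,2}$. If $p<1$, apply Proposition \ref{pr:tame} to $A\cap A'$. The numbers $|\{i\in A\cap A'':j_i=j\}|$ are finite, and they are bounded because $A$ is not large. So $[x_i]_{i\in A\cap A''}$ is finite dimensional or isomorphic to $\ell_q$. Again $Y$ embeds complementably in $W_{q,2}$. If $1<q<\infty$, it follows that $Y$ is isomorphic to $\ell_q$.

For the remaining $q$, regard $Y$ as a complemented subspace of $Z_{q,2}$, and take new measures $m_i$ from Lemma \ref{lm:model} with $p=2$. We may move $m_i$ to the $i$-th row, keeping its column marginal. Indeed, this does not change $\|Ua\|$. The new $V$ applied to $z$ equals the old one applied to $z(i,i,j)m_i(k|j)^{1/2}$, an array of norm at most $\|z\|$. If $A$ is tame for these measures, the last assertion of Proposition \ref{pr:tame} embeds $Y$ complementably in $\ell_q$, so $Y$ is isomorphic to $\ell_q$. If not, $A$ is large for the exponent $2$ by Proposition \ref{pr:large}, and as above $Y$ is isomorphic to $W_{q,2}$. \endpf

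\section{Greedy bases and uniqueness}

\noindent{\bf Proof of Corollary \ref{co:greedy}:} The listed spaces have greedy bases, trivially or by \cite{dfos}. Conversely, let $\{x_i\}$ be a normalized greedy basis of $X$. By Proposition \ref{pr:split}, Lemma \ref{lm:sub} and democracy, either $X$ is isomorphic to $\ell_p$, or all the $A_n$ are finite and $\|\sum_{i\in B}x_i\|\approx|B|^{1/q}$. Assume the latter. By the proof of Theorem \ref{thm:main}, $X$ is isomorphic to $\ell_q$, $W_{q,p}$ or $W_{q,2}$.

Let $p\ge1$. If $1<q<\infty$ there is nothing left to prove. If $q=1$, neither $W_{1,p}$ nor $W_{1,2}$ has a greedy basis \cite{dfos}. If $q=\infty$, the basis is equivalent to that of $c_0$. If $q<1$, let $B$ be the set of indices living on a given column. Then
\[
|B|^{1/q}\lesssim\|1_B\|_X\le K\|U1_B\|\le K|B|.
\]
So these sets have bounded size, $\|Ua\|\approx\|a\|_q$, and $X$ is isomorphic to $\ell_q$.

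Let $p<1$. Democracy forces the $d_j$ of Proposition \ref{pr:atomic} to be bounded. So $X$ embeds complementably in $W_{q,2}$ and is isomorphic to $\ell_q$ or $W_{q,2}$. If $1<q<\infty$ these are the same. Otherwise the case $p=2$, treated above, shows that $X$ is isomorphic to $\ell_q$. \endpf

\noindent{\bf Proof of Theorem \ref{thm:unique}:} Let $X$ be $Z_{q,p}$ or $W_{q,p}$. Since $X\oplus\ell_q$ is isomorphic to $X$, the direct sums in the statement are unconditional bases of $X$. Conversely, given a normalized unconditional basis, take $A'$, $A''$ and $d_j$ from Proposition \ref{pr:atomic}.

By Proposition \ref{pr:tame}, $[x_i]_{i\in A'}$ is locally convex and so does not contain $\ell_p$. By Lemma \ref{lm:sub}(a), each $A'\cap A_n$ is finite. Using Proposition \ref{pr:tame} again, $[x_i]_{i\in A'}$ embeds complementably in $W_{q,2}$. So it is finite dimensional or isomorphic to $\ell_q$.

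If $X=Z_{q,p}$, Lemma \ref{lm:noembed} shows that infinitely many $d_j$ are infinite. If $X=W_{q,p}$, the same lemma shows that all the $d_j$ are finite, and they are unbounded because $X$ is not locally convex. In both cases $\{x_i\}_{i\in A''}$ and the natural basis of $X$ are each equivalent to a subfamily of the other. By unconditionality, the Schr\"oder--Bernstein bijection is then an equivalence between them (a well known observation going back to Mityagin).

For the same reason the natural basis absorbs finitely many vectors, as well as the unit vector basis of $\ell_q$. This covers the case of finite $A'$. It also gives the last assertion, since all normalized unconditional bases of $\ell_2$ are equivalent. \endpf

\end{document}
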